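\documentclass[12pt,a4paper,leqno,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\GG}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cU}{\mathcal U}
\newcommand{\hU}{\widehat{\mathcal U}}
\newcommand{\cD}{\mathcal D}
\newcommand{\Cmax}{\mathcal C^u_{\max}}
\newcommand{\Csec}{\mathcal C^u_{\mathrm{sec}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
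\DeclareMathOperator{\lng}{long}

\begin{document}

\title[Giant vacant component without a spectral gap]{The giant vacant component of a random walk without a spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Run a simple random walk for time $un$ on a regular graph with $n$ vertices. On expanders of logarithmic girth, the unvisited vertices are known to lose their giant component at the critical level of random interlacements on the tree. We show that neither the spectral gap nor the tree structure is needed. Consider vertex-transitive graphs that converge locally and in which sets of at most $n^\alpha$ vertices expand. The transition takes place at the critical level of interlacements on the limit graph if and only if the squared diameter is $o(n)$. In that case, for all but countably many $u$ below the critical level, the giant component is unique and its density converges to the percolation probability of the interlacement vacant set. The result follows from a theorem that assumes no symmetry and applies however slowly the number of mixing times before time $un$ diverges.
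\end{abstract}

\maketitle

\section{Introduction and main results}

A random walk run for time $un$ on a graph with $n$ vertices misses a set of vertices, called its vacant set. \v Cern\'y, Teixeira and Windisch \cite{CTW} proved that on locally tree-like regular expanders this set has a giant component when $u<u_\star$ and has none when $u>u_\star$. Here $u_\star$ is the critical level of Sznitman's random interlacements \cite{Szn,Tei} on the regular tree. This was the first instance of a general principle: the time at which a walk fragments a graph should be determined by interlacements on the local limit.

Some global assumption is needed for this principle to hold, since the walk may fail to spread over the graph in time $un$. In \cite{CTW} the assumption is a uniform spectral gap. The aim of this paper is to find out how much is really required. For a large class of transitive graphs we obtain a necessary and sufficient condition, which allows the relaxation time to be as large as $o(n)$. The local limit need not be a tree.

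Let $G_k=(V_k,\mathcal E_k)$ be connected $d$-regular graphs with $n=n_k\to\infty$ vertices, where $d\ge3$ is fixed. Let $X$ be the continuous-time simple random walk on $G_k$, with jump rate one and uniform starting point, and let $p_t(x,y)$ be its transition probabilities. The vacant set is
\[
 \cV^u_k=V_k\setminus\{X_t:0\le t\le un\},
\]
and $\Cmax$, $\Csec$ are its two largest components.

Let $\GG$ be an infinite connected vertex-transitive graph with root $o$. Write $\theta(u)$ for the probability that $o$ lies in an infinite component of the vacant set of random interlacements on $\GG$ at level $u$, and put $u_\star=\sup\{u:\theta(u)>0\}$. Call $x\in V_k$ \emph{$R$-typical} if the ball of radius $R$ around $x$ is isomorphic, as a rooted graph, to the ball of radius $R$ around $o$.

We make three assumptions. The first says that $G_k$ looks locally like $\GG$, the second is isoperimetric, and the third says that the walk spreads evenly.
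\begin{itemize}
\item[(B0)] For all $R\ge1$ and $\eps>0$ there is $s_0$ such that, for large $k$, every connected set of $s\ge s_0$ vertices contains at most $\eps s$ vertices that are not $R$-typical.
\item[(B1)] There is $\alpha\in(0,\frac12]$ such that the edge boundary of every $S\subset V_k$ with $|S|\le n/2$ satisfies $|\partial S|\ge\alpha\min(|S|,n^\alpha)$.
\item[(B2)] With $\ell=\ln^2n$, for every $u>0$,
\[
 \max_{x\in V_k}\Big|\int_0^{un}p_\ell(X_t,x)\,dt-u\Big|\longrightarrow0\quad\text{in probability.}
\]
\end{itemize}
Under (B0) and (B1) the graph $\GG$ is nonamenable, so $u_\star<\infty$ by \cite{Tei}.

\begin{theorem}[subcritical phase]\label{t:sub}
Assume {\rm(B0)--(B2)}. If $\theta(u)=0$, and in particular if $u>u_\star$, then $|\Cmax|/n\to0$ in probability.
\end{theorem}

\begin{theorem}[supercritical phase]\label{t:super}
Assume {\rm(B0)--(B2)} and let $0<u<u_\star$. There is $c>0$ such that $\PP[|\Cmax|\ge cn]\to1$. If $\theta$ is continuous at $u$, which excludes at most countably many values, then
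\[
 \frac{|\Cmax|}{n}\longrightarrow\theta(u)\qquad\text{and}\qquad\frac{|\Csec|}{n}\longrightarrow0\qquad\text{in probability.}
\]
\end{theorem}

For transitive graphs the global assumption reduces to an exact criterion.

\begin{theorem}[transitive graphs]\label{t:trans}
Let $G_k$ be vertex-transitive, with diameter $D_k$, and converge locally to $\GG$. Suppose that, for some $\alpha\in(0,\frac12]$, we have $|\partial S|\ge\alpha|S|$ whenever $|S|\le n^\alpha$.
\begin{itemize}
\item[(i)] If $D_k^2/n_k\to0$, then the conclusions of Theorems~\ref{t:sub} and~\ref{t:super} hold.
\item[(ii)] Otherwise there is $c>0$ such that $\limsup_k\PP[|\Cmax|\ge cn]>0$ for every $u>0$.
\end{itemize}
Thus the giant component disappears at time $u_\star n$ if and only if $D_k^2=o(n_k)$.
\end{theorem}

Local convergence is no restriction in Theorem~\ref{t:trans}, because it always holds along a subsequence.

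\medskip

We turn to earlier work. The problem goes back to Benjamini and Sznitman \cite{BS}, who considered the discrete torus. After \cite{CTW}, random regular graphs were studied further by Cooper and Frieze \cite{CF}, and their critical window was found by \v Cern\'y and Teixeira \cite{CT}. The transition on the torus was established by Duminil-Copin, Goswami, Rodriguez, Severo and Teixeira \cite{DGRST}, by methods that rely on the Euclidean geometry. For Bernoulli percolation, the corresponding principle was proved on expanders in \cite{ABS,BNP} and on transitive graphs in \cite{EH,Easo}. Our condition should be compared with that of Berestycki, Hermon and Teyssier \cite{BHT}, who showed that cover times of transitive graphs of bounded degree have Gumbel fluctuations exactly when $D^2\ln n=o(n)$.

The results have clear limits. Assumption (B1) excludes amenable limits, so we do not recover \cite{DGRST}. Nor do we settle the main open problem in the area, which is whether $\theta(u_\star)=0$ on $\mathbb Z^d$. In the setting of \cite{CTW} our theorems identify the density of the giant component, but they give neither the logarithmic subcritical bound nor the polynomial error estimates proved there.

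\medskip

Three difficulties have to be overcome in the proofs.

The first is that the walk cannot be cut into many pieces longer than its mixing time, as it is in \cite{CTW}. In Theorem~\ref{t:trans} the number of such pieces may diverge arbitrarily slowly. We use pieces of length $n^{\alpha/8}$, which may be far shorter than the mixing time. Using soft local times \cite{PT}, we sandwich the whole trace between two Poisson clouds of such pieces, the larger cloud being completed by a sparse family of bridges. Putting spare bridges in place before sprinkling is an idea from \cite{CTW}.

The second is that on a general $\GG$ there is no branching process to compare with. We show that infinite vacant clusters carry a random walk of positive entropy. This yields a local property that survives the deletion of vertices. With the Hamming distance argument of Grimmett and Piza \cite{GP}, we deduce from it that clusters grow exponentially up to polynomial size. This step is in the spirit of the work of Hermon and Hutchcroft \cite{HH} on Bernoulli percolation.

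The third is that large sets do not expand, so the union bound over partitions used in \cite{ABS,CTW} fails. We show instead that polynomially large clusters come within distance $\sqrt{\ln n}$ of every vertex. We then join them using Karger's bound on the number of small cuts \cite{KS}. Sprinkling a family of clusters that is present everywhere is also the theme of \cite{BT}.

\begin{remark}
The assumptions of \cite{CTW} imply ours, with $\GG$ the regular tree. A uniform spectral gap gives (B1) by Cheeger's inequality, and gives (B2) because $|p_\ell-1/n|\le e^{-c\ell}$. Their local assumption is that balls of radius $c\ln n$ contain at most one cycle. A connected set of $s$ vertices then comes within distance $R$ of at most $1+O(s/\ln n)$ cycles of length at most $2R+1$, which gives (B0).
\end{remark}

\begin{remark}
Theorem~\ref{t:trans} applies to all transitive expanders. By the Moore bound it also applies to all transitive graphs of girth at least $c\ln n$, whether or not they are expanders. For another example, take the Cartesian product of a transitive expander on $h$ vertices with a cycle of length $N\le h^{10}$. The transition takes place at $u_\star$ exactly when $N=o(h)$, and the spectral gap is at most $CN^{-2}$.
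\end{remark}

Section~\ref{s:not} fixes notation. Section~\ref{s:limit} concerns interlacements on $\GG$, and Section~\ref{s:cloud} constructs the Poisson approximation. Mesoscopic components are built in Section~\ref{s:meso}. Theorems~\ref{t:sub} and~\ref{t:super} are proved in Section~\ref{s:giant}, and Theorem~\ref{t:trans} in Section~\ref{s:trans}.

\section{Notation}\label{s:not}

\subsection{Basic notation}
We drop the index $k$ and always take $n$ large. An event holds \emph{with high probability} if its probability tends to one. Constants $c,C\in(0,\infty)$ may depend on $d$, $\alpha$, $\GG$ and on the levels under consideration. Norms and scalar products refer to counting measure.

We write $B(x,r)$ for a ball and $B(A,r)$ for the $r$-neighbourhood of a set $A$. For a set $Z$ of vertices, $B_Z(y,r)$ is the set of vertices joined to $y$ by a path in $Z$ of length at most $r$. It is empty if $y\notin Z$. We say that $y$ is \emph{$(m,N)$-rich} in $Z$ if $|B_Z(y,m)|\ge N$.

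Choose a maximal set of $(m,N)$-rich vertices at mutual distance more than $2m$ in $Z$, and call them centres. Assign each vertex within $Z$-distance $2m$ of a centre to the nearest centre, breaking ties by a fixed order. The resulting sets are the \emph{$(m,N)$-blocks} of $Z$. They are disjoint and cover all rich vertices. Each block has at least $N$ vertices, and each of its vertices is joined to its centre by a path of length at most $2m$ inside the block.

Let $S_t$ be an increasing jump process with $S_0=0$, in discrete or continuous time, with jumps at most $b$ and compensator $\hat S_t$. For $\eps\in(0,1)$, the two processes $\exp\{\frac\eps b(\pm(S_t-\hat S_t)-\eps\hat S_t)\}$ are supermartingales. Hence
\begin{equation}\label{e:conc}
 \PP\big[|S_t-\hat S_t|>\eps\hat S_t+\eps\text{ for some }t\big]\le2e^{-\eps^2/b}.
\end{equation}
We also use the Mecke formula and the Harris and Poincar\'e inequalities for Poisson processes, all of which can be found in \cite{LP}.

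\subsection{Random walk}
Let $\Delta$ be the generator of the walk, $P_t=e^{t\Delta}$, and
\[
 \cD(f)=\langle f,-\Delta f\rangle=\frac1d\sum_{\{x,y\}\in\mathcal E}(f(x)-f(y))^2 .
\]
Sets of size at most $n^\alpha$ expand, so Cheeger's inequality gives $\cD(f)\ge c\|f\|_2^2$ for functions supported on such sets. For $f\ge0$, apply this to $(f-n^{-\alpha}\|f\|_1)_+$ to get $\cD(f)\ge c(\|f\|_2^2-2n^{-\alpha}\|f\|_1^2)$. Since $\frac d{dt}\|P_tf\|_2^2=-2\cD(P_tf)$, it follows that
\begin{equation}\label{e:heat}
 \langle f,P_tf\rangle\le e^{-ct}\|f\|_2^2+2n^{-\alpha}\|f\|_1^2,\qquad p_t(x,y)\le e^{-ct}+2n^{-\alpha}.
\end{equation}
In particular $p_\ell\le3n^{-\alpha}$.

\subsection{Random interlacements}
Interlacements on $\GG$ at level $u$ form a Poisson process of doubly infinite trajectories \cite{Szn,Tei}. Their vacant set $\cV^u$ satisfies, for finite $K$,
\[
 \PP[K\subset\cV^u]=e^{-u\capa(K)},\qquad \capa(K)=\sum_{y\in K}\PP_y[\text{the walk never returns to }K].
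\]
Finitely many trajectories hit $K$. Seen from its entrance point, each consists of a simple random walk and of a walk conditioned not to return to $K$.

By (B1), $\GG$ is nonamenable, so its spectral radius $\varrho$ is less than one. By (B0), $\GG$ is a local weak limit of finite graphs, so the mass transport principle holds on it.

\section{Infinite vacant clusters on the limit graph}\label{s:limit}

For a set $Z$ of vertices of a $d$-regular graph, let $q$ be the Markov kernel that crosses each edge with both ends in $Z$ with probability $1/(2d)$, and otherwise stays put. It is symmetric. Let $q_R$ be its $R$-th power. We call $y$ \emph{$(\kappa,R)$-wide} in $Z$ if
\[
 q_R(y,Q)\le1-\kappa\quad\text{for every set $Q$ with }|Q|<e^{\kappa R}.
\]

\begin{proposition}\label{p:wide}
If $\theta(v)>0$, there is $\kappa>0$ such that, for all large $R$, the root is $(\kappa,R)$-wide in $\cV^v$ with probability at least $4\kappa$.
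\end{proposition}

\begin{proof}
We begin with the entropy argument of Kaimanovich and Vershik \cite{KV}. Take $Z=\cV^v$, and let $h_R$ be the expected entropy of $q_R(o,\cdot)$. This entropy is always at most $R\ln(d+1)$. If $o$ is not wide, it is at most $\ln2+\kappa R+\kappa R\ln(d+1)$. It therefore suffices to prove that $\liminf_R(h_{R+1}-h_R)>0$. Suppose that this fails.

\emph{Step 1: finite partitions.} By mass transport,
\[
 h_{R+1}-h_R=\EE\sum_yq(o,y)\,\mathrm{KL}\big(q_R(y,\cdot)\,\big\|\,q_{R+1}(o,\cdot)\big),
\]
where KL is relative entropy. Since $q(o,o)\ge\frac12$, Pinsker's inequality shows that
\[
 \EE\sum_yq(o,y)\,\|q_R(y,\cdot)-q_R(o,\cdot)\|_1\longrightarrow0
\]
along a subsequence. Give the vertices independent standard exponential variables $E_z$, and let $\sigma(x)$ be the minimiser of $E_z/q_R(x,z)$ over $z$. Given $\cV^v$, the probability that $\sigma(x)=\sigma(y)$ is at least
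\[
 \frac{\sum_z\min(q_R(x,z),q_R(y,z))}{\sum_z\max(q_R(x,z),q_R(y,z))}\ge1-\|q_R(x,\cdot)-q_R(y,\cdot)\|_1 .
\]
The fibres of $\sigma$ form an invariant partition into finite cells. Along the subsequence, the probability that a given edge is vacant and joins two different cells tends to zero.

\emph{Step 2: an independent walk leaves every cluster.} Let $Y$ be an independent discrete-time simple random walk on $\GG$ from $o$, and let $Q$ be the cell of $o$. As in Schramm's lemma (see \cite{Koz}), mass transport gives
\[
 \PP[Y_m\in Q]=\EE\Big[\frac1{|Q|}\sum_{x,y\in Q}\PP_x[Y_m=y]\Big]\le\varrho^m .
\]
Passing to the limit, $Y_m$ lies in the vacant cluster of $o$ with probability at most $\varrho^m$. Hence an independent walk, from any starting point, almost surely visits each cluster only finitely often.

On the other hand, $Y_m$ lies in some infinite cluster with probability $\theta(v)$ for every $m$. So with positive probability there are infinitely many infinite clusters. Fix a ball $B$ that meets three of them with positive probability.

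\emph{Step 3: three ends.} Delete the trajectories that hit $B$, and let $\cV'$ be the new vacant set. It is independent of the deleted trajectories, and has the law of $\cV^v$ conditioned on $B\subset\cV^v$. By Step 2 and absolute continuity, the deleted trajectories meet the cluster of $B$ in $\cV'$ in a finite set. With positive probability, removing this finite set leaves three infinite components. So $\cV'$, and hence $\cV^v$, has a cluster with at least three ends with positive probability.

Call $x$ a branch point if removing $B_{\cV^v}(x,m)$ from its cluster leaves at least three infinite components. For a suitable fixed $m$, the root is a branch point with positive probability. Consider the branch points $x$ with $B_{\cV^v}(x,m)$ contained in a given finite set $Q$. A proportion at least $d^{-2m-1}$ of them have pairwise disjoint balls. Contracting these balls and counting trifurcations as in \cite{BK}, we find that the number of such branch points is at most $d^{2m+1}$ times the number of vacant edges leaving $Q$.

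Apply this to the cells of Step 1, use mass transport, and pass to the limit. The probability that $o$ is a branch point must be zero, a contradiction.
\end{proof}

The next lemma gives a much weaker growth estimate, but with the right probability. It will identify the density of the giant component.

\begin{lemma}\label{l:superlinear}
For $u'<u''$ and every $a>0$,
\[
 \liminf_{m\to\infty}\PP\big[o\text{ is $(m,am)$-rich in }\cV^{u'}\big]\ge\theta(u'').
\]
\end{lemma}

\begin{proof}
Condition on $\cV^{u'}$. Suppose that the cluster of $o$ is infinite and that $B=B_{\cV^{u'}}(o,m)$ has fewer than $am$ vertices. At least $m/2$ of the spheres of radii $1,\dots,m$ around $o$, in the metric of the cluster, have at most $2a$ vertices. Let $N$ be the number of these spheres that are entirely covered by the trajectories with levels in $(u',u'']$.

By Harris' inequality, $\EE N\ge c_am$. The covariance of two covering events is at most a constant times the probability that one trajectory hits both spheres. So $\Var N\le m+C\sum_{x,y\in B}g(x,y)$, where $g$ is the Green function of $\GG$. This is at most $C_am$, because $\varrho<1$. Hence $N\ge1$ with probability $1-O(1/m)$, and in that case $o$ is not in an infinite cluster of $\cV^{u''}$.
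\end{proof}

\section{Approximation by independent pieces}\label{s:cloud}

Set
\[
 \gamma=\alpha/8,\qquad L=n^\gamma,\qquad M=\lceil L\ln^4n\rceil .
\]
A \emph{piece} $w$ consists of a \emph{segment} and $M$ \emph{proposals}. The segment is a random walk run for an independent exponential time of mean $L$. The proposals are conditionally independent walks of duration $\ell$, all started at the end of the segment. We write $\Ran w$ for the range of the segment alone.

Let $\nu$ be $L^{-1}$ times the sum over $x\in V$ of the laws of a piece started at $x$. Take a Poisson process of labelled pieces with intensity $\nu\otimes du$, and let $\omega_u$ be the set of pieces with label at most $u$. The number of segments of $\omega_u$ that start at a given vertex is Poisson with mean $u/L$. By symmetry of $p_t$, the same holds for the number that end there.

A \emph{link} of $\omega_u$ is a triple $(w,j,w')$, where $w\ne w'$ belong to $\omega_u$ and the $j$-th proposal of $w$ ends at the starting point of $w'$. This proposal is the \emph{bridge} of the link. Let $\cU^u$ be the complement of the segments of $\omega_u$. Let $\hU^u\subset\cU^u$ be the complement of its segments and bridges. Both sets decrease with $u$.

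\begin{proposition}\label{p:coupling}
For $0<\eps<u$, the walk and the Poisson process can be coupled so that, with high probability,
\[
 \hU^{u+\eps}\subset\cV^u_k\subset\cU^{u-\eps}.
\]
\end{proposition}

\begin{proof}
Let $a(w)$ be the starting point of $w$, and let $N_w(x)$ be the number of its proposals that end at $x$. Define a Markov chain of pieces as follows. The piece $w_1$ starts at a uniform vertex. Given $w_i$, choose one of its proposals uniformly, and start a fresh piece $w_{i+1}$ at its end. The segments and the chosen proposals concatenate to a stationary random walk $X$, which is independent of the durations of the segments.

With respect to $\nu$, the chain has initial density $L/n$ and transition density $LN_w(a(w'))/M$. By \cite[Proposition 4.3]{PT}, it can be coupled with the Poisson process as follows. There are i.i.d.\ standard exponential variables $\xi_i$, independent of the chain, such that for every $j$ the pieces $w$ with label at most $\Lambda_j(a(w))$ are exactly $w_1,\dots,w_j$. Here
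\[
 \Lambda_j(x)=\frac{L\xi_1}n+\frac LM\sum_{i<j}\xi_{i+1}N_{w_i}(x).
\]

Let $t_i$ be the time at which $X$ completes the $i$-th segment, and let $m$ be the number of $i$ with $t_i\le un$. Note that $m\le n$. The trace up to time $un$ contains the first $m$ segments. It is contained in the union of the first $m+1$ segments and the bridges between them. It therefore suffices to show that $\Lambda_m$ and $\Lambda_{m+1}$ tend to $u$ uniformly, in probability.

Fix $x$ and put $f(t)=p_\ell(X_t,x)\le3n^{-\alpha}$. Replacing each $\xi_i$ by $\xi_i\wedge\ln^2n$ changes none of $\xi_1,\dots,\xi_{n+1}$ with high probability. After this replacement we apply \eqref{e:conc} four times. In each case the jumps are at most $1/\ln^2n$, so a union bound over $x$ is allowed.
\begin{itemize}
\item Condition on the $\xi_i$ and reveal the proposals one at a time. The process $\frac LM\sum_i\xi_{i+1}N_{w_i}(x)$ has compensator $L\sum_i\xi_{i+1}f(t_i)$.
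\item Condition on the chain. The latter sum has compensator $(1-o(1))L\sum_if(t_i)$.
\item Condition on $X$. The process $L\sum_{t_i\le t}f(t_i)$ has as compensator the integral of $f$ over those times in $[0,t]$ that belong to segments.
\item The integral over the remaining times is at most $\sum_{t_i\le t}\int_{t_i}^{t_i+\ell}f$. Given $X$, this has compensator at most $(\ell/L)\int_0^{t+\ell}f$.
\end{itemize}
By (B2), $\int_0^{un}f\to u$ uniformly in $x$, in probability. Since $\ell/L\to0$ and each term $Lf(t_i)$ is $o(1)$, the claim follows.
\end{proof}

This is the only use of (B2). We next control how often a segment visits a small set. For $f\ge0$ and $U\subset V$, write
\[
 w(f)=\sum_{z\in\Ran w}f(z),\qquad \lng^u_m(U)=\sum_{w\in\omega_u}|\Ran w\cap U|\,\mathbf 1\{|\Ran w\cap U|>m\}.
\]

\begin{lemma}\label{l:visits}
There is $c_0>0$ such that, whenever $|U|\le n^{\alpha/2}$ and $0\le f\le\mathbf 1_U$,
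\begin{equation}\label{e:mgf}
 \int\big(e^{c_0w(f)}-1\big)\,d\nu\le\|f\|_1 .
\end{equation}
Consequently, for all $h,m>0$,
\begin{align}
 \PP\Big[\sum_{w\in\omega_u}w(f)\ge h\Big]&\le\exp\{u\|f\|_1-c_0h\},\label{e:load}\\
 \PP[\lng^u_m(U)\ge h]&\le\exp\{u|U|e^{-c_0m/2}-c_0h/2\}.\label{e:long}
\end{align}
\end{lemma}

\begin{proof}
Let $\mathcal G=\int_0^\infty e^{-t/L}P_t\,dt$. By \eqref{e:heat}, the restriction of $\mathcal G$ to $U$ has operator norm at most $1/c+2L|U|n^{-\alpha}\le C$, where we may take $C\ge1$. Let $I$ be the time integral of $f$ along the segment. Kac's moment formula gives
\[
 \int I^j\,d\nu=j!\,\big\langle\sqrt f,(\sqrt f\,\mathcal G\sqrt f)^{j-1}\sqrt f\big\rangle\le j!\,C^{j-1}\|f\|_1 .
\]
Hence $\int(e^{I/(2C)}-1)\,d\nu\le\|f\|_1$. Given the sequence of visited vertices, each holding time has mean $L/(L+1)\ge\frac12$. Jensen's inequality therefore gives \eqref{e:mgf} with $c_0=1/(4C)$.

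The other two bounds follow from the exponential formula for Poisson sums. For \eqref{e:long}, use that $e^{c_0j/2}-1\le e^{-c_0m/2}(e^{c_0j}-1)$ when $j>m$.
\end{proof}

\begin{lemma}\label{l:local}
Given $u$, $R$ and $\eps>0$, there is $R'$ with the following property. For large $n$ and every $R'$-typical vertex $x$, the laws of $\cU^u\cap B(x,R)$ and $\cV^u\cap B(o,R)$ are within total variation distance $\eps$.
\end{lemma}

\begin{proof}
For $K\subset B(x,R)$, decomposing according to the last visit to $K$ gives
\[
 \nu(\Ran w\cap K\ne\varnothing)=(1+1/L)\sum_{y\in K}\PP_y[\text{the segment does not return to }K].
\]
By \eqref{e:heat}, a segment visits $K$ after time $T$ with probability at most $C|K|(e^{-cT}+Ln^{-\alpha})$. The right-hand side is therefore as close as we like to the capacity of the corresponding subset of $\GG$, once $R'$ and $n$ are large. Inclusion--exclusion completes the proof.
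\end{proof}

Finally, we show that bridges are sparse. By the Mecke formula, the expected number of links of $\omega_u$ whose bridge meets a set $B$ with $|B|\le n^{\gamma/2}$ is at most
\begin{equation}\label{e:links}
 (u/L)^2M\,(\ell+1)|B|\le n^{-\gamma/3}.
\end{equation}

\begin{lemma}\label{l:sparse}
For fixed $u$, the following hold for $\omega_u$ with high probability.
\begin{itemize}
\item[(i)] Each segment visits at most $L\ln^2n$ vertices, and each bridge at most $\ln^3n$. Each piece takes part in at most $\ln^5n$ links.
\item[(ii)] For each ball $B$ with $|B|\le n^{\gamma/2}$, there is a set of at most $C$ pieces such that every link whose bridge meets $B$ involves one of them. In particular, at most $\ln^9n$ vertices of $B$ lie on bridges.
\item[(iii)] Each path of length at most $3\sqrt{\ln n}$ meets at most $10\ln n/\ln\ln n$ segments.
\end{itemize}
\end{lemma}

\begin{proof}
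(i) The bounds on the ranges follow from geometric and Poisson tails.

Since $Mp_\ell\le1$, the number $N$ of proposals that end at a given vertex $x$ satisfies
\[
 \ln\EE e^N=\frac uL\sum_y\big[(1+(e-1)p_\ell(y,x))^M-1\big]\le CM/L .
\]
So with high probability each piece has at most $C\ln^4n$ incoming links.

By a union bound, with high probability at most $C$ segments start at any one vertex, and at most $C$ proposals of any one piece end there. Given a piece $w$, consider the number of endpoints of its proposals at which another piece starts. By the Mecke formula it is dominated by a binomial variable with parameters $M$ and $u/L$. So with high probability each piece also has at most $C\ln^4n$ outgoing links.

(ii) By the Mecke formula and \eqref{e:links}, the probability that $B$ is met by the bridges of $j$ links involving $2j$ distinct pieces is at most $n^{-j\gamma/3}$. Take $j=\lceil9/\gamma\rceil$ and sum over the at most $n^2$ balls. The pieces of a maximal family of disjoint links then form the required set. The last assertion follows from (i).

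(iii) There are at most $n^2$ such paths. The number of segments meeting a given one is Poisson with mean $O(\sqrt{\ln n})$, so it exceeds the stated bound with probability at most $n^{-5+o(1)}$.
\end{proof}

\section{Existence of mesoscopic components}\label{s:meso}

Fix $0<u_2<u_1<v<u_\star$, and let $\kappa$ be given by Proposition~\ref{p:wide}. Let $R$ be a large integer and put $K=e^{\kappa R}$. In this section \emph{good} means $(R,K)$-rich. Constants do not depend on $R$ until $R$ is fixed in the proof of Proposition~\ref{p:growth}.

By Lemma~\ref{l:local}, there is $R'$ such that every $R'$-typical vertex is $(\kappa,R)$-wide in $\cU^v$ with probability at least $2\kappa$. The point of the next lemma is that its rate is only polynomially small in $R$, whereas $K$ is exponentially large.

\begin{lemma}\label{l:good}
Let $R$ be large and $|A|\le n^{\alpha/3}$, and suppose that at least half of the vertices of $A$ are $R'$-typical. With probability at least $1-2e^{-c|A|/R^3}$, at least $\kappa|A|/4$ vertices of $A$ are good in $\cU^{u_1}$.
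\end{lemma}

\begin{proof}
Let $U=B(A,R)$. For $Z\subset V$ define
\[
 \Phi(Z)=\min_{W\subset V}\Big\{\frac{2R}\kappa|W|+\big|\{y\in A:y\text{ is good in }Z\setminus W\}\big|\Big\}.
\]
This is an increasing function of $Z\cap U$, and removing a vertex from $Z$ lowers it by at most $2R/\kappa$. It is at most the number of good vertices of $A$.

It is also at least the number of wide vertices of $A$. Indeed, suppose that $y$ is wide in $Z$ but not good in $Z\setminus W$. Then the walk with kernel $q$ from $y$ hits $W$ within $R$ steps with probability at least $\kappa$. By the symmetry of $q$, the sum of these hitting probabilities over $y$ is at most $(R+1)|W|\le 2R|W|$.

For $t\le v$, let $\omega_t'$ consist of the $w\in\omega_t$ with $1\le|\Ran w\cap U|\le R^2$. Let $N_t=|\omega_t'|$, and let $\Phi_t$ be the value of $\Phi$ on the complement of these segments. Then $\EE\Phi_t\ge\kappa|A|$.

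Put $b=2R^3/\kappa$. Both $bN_t+\Phi_t$ and the event $F_t=\{\Phi_t\le\kappa|A|/2\}$ are increasing in $\omega_t'$. Following \cite{GP}, we apply Harris' inequality to obtain
\[
 t\frac d{dt}\PP[F_t]=\Cov(\mathbf 1_{F_t},N_t)\ge-\frac1b\Cov(\mathbf 1_{F_t},\Phi_t)\ge\frac{\kappa|A|}{2b}\,\PP[F_t].
\]
Integrating from $u_1$ to $v$ gives $\PP[F_{u_1}]\le e^{-c|A|/R^3}$.

The remaining segments of $\omega_{u_1}$ lower $\Phi$ by at most $(2R/\kappa)\lng^{u_1}_{R^2}(U)$. Since $|U|\le d^{R+1}|A|$, the bound \eqref{e:long} shows that this exceeds $\kappa|A|/4$ with probability at most $e^{-c|A|/R}$.
\end{proof}

Let $r=\lceil C_0\ln R\rceil$, where $C_0$ is a large constant. An \emph{exit} from a set $T$ is a path of length at most $r$ that meets at most $r$ segments of $\omega_{u_1}$, starts in $T$, and ends outside $T$ at a vertex that is good in $\cU^{u_1}$. Call $T$ \emph{nearly connected} if it is contained in a connected set of at most $2|T|$ vertices.

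\begin{lemma}\label{l:exits}
For large $R$ there is $s_0$ such that every nearly connected set $T$ with $s_0\le|T|\le n^{\alpha/4}$ has at least $|T|/R$ vertex-disjoint exits, with probability at least $1-R^{-|T|}$.
\end{lemma}

\begin{proof}
By (B1) there is a constant $m_0$ such that $|B(S,m_0)|\ge2|S|$ whenever $|S|\le n^\alpha/2$. Let $J=2^j\in[R^4,2R^4)$. Start from $A_0=T$. For $i<j$, Hall's theorem provides a set $A_{i+1}$ and a two-to-one map from $A_{i+1}$ onto $A_i$ that moves each vertex by at most $m_0$.

Put $A=A_j$, so that $|A|=J|T|$. Following these maps along geodesics, we obtain for each $y\in A$ a path $\pi_y$ from $T$ to $y$ of length at most $jm_0\le C\ln R$. Any vertex lies on at most $d^{m_0+1}\sum_{i<j}2^{j-i-1}\le CJ$ of these paths.

The set $A$ lies in a connected set whose size is between $|T|$ and $2d^{r+1}|T|$. By (B0), if $s_0$ is large, at most $|T|$ of its vertices are not $R'$-typical. By Lemma~\ref{l:good}, at least $\kappa J|T|/4$ vertices of $A$ are good, except with probability $2e^{-cR|T|}$.

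Let $f(z)$ be the number of paths through $z$, divided by $CJ$. Then $0\le f\le1$ and $\|f\|_1\le C|T|\ln R$. By \eqref{e:load}, except with probability $R^{-2|T|}$, there are at most $CJ|T|\ln R$ pairs consisting of a path $\pi_y$ and a segment that meets it. If $C_0$ is large, at most $\kappa J|T|/16$ of the paths then meet more than $r$ segments.

At most $|T|$ of the paths end in $T$. So at least $\kappa J|T|/8$ of them are exits. Each intersects at most $CJ(r+1)$ others, and a greedy choice gives $c|T|/r\ge|T|/R$ disjoint ones.
\end{proof}

\begin{proposition}\label{p:growth}
There are constants $c_1,C_1$ such that, for every ball $T_0$, the following holds with probability at least $1-C_1e^{-c_1|T_0|}$. For every $W\subset V$ with $|W|\le c_1|T_0|$ and every $N\in[2|T_0|,n^{\alpha/4}]$, some vertex of $T_0$ is $\big(C_1\ln N,\,N/(2|T_0|)\big)$-rich in $\cU^{u_2}\setminus W$.
\end{proposition}

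\begin{proof}
By enlarging $C_1$, we may assume that $|T_0|$ exceeds any given constant. Consider the $(R,K)$-blocks of $\cU^{u_1}$. Call $T$ \emph{admissible} if it is obtained from $T_0$ by adding blocks one at a time, each within distance $r$ of the set built so far. Fix $s$ with $|T_0|\le s\le n^{\alpha/4}$. An admissible set of size $s$ is built from at most $s/K$ blocks.

\emph{Step 1: exits.} Since $r\le K$, admissible sets are nearly connected. There are at most $C^s$ nearly connected sets of size $s$ that contain $T_0$. By Lemma~\ref{l:exits}, for large $R$ all of them have $s/R$ disjoint exits, except with probability $e^{-s}$.

\emph{Step 2: exits that share no segment.} In an admissible set, each centre is within distance $5R$ of $T_0$ or of an earlier centre. Any set $Y$ of at most $s/K$ vertices with this property can be found by a search from $T_0$ that asks at most $2sd^{5R+1}$ membership questions and receives at most $s/K$ positive answers. The number of such sets is therefore at most
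\begin{equation}\label{e:entropy}
 (2eKd^{5R+1})^{s/K}\le e^{CRs/K}.
\end{equation}
For each such $Y$, apply \eqref{e:long} to $U=B(T_0\cup Y,3R)$. Except with probability $e^{-cs/R}$, we get $\lng^{u_1}_{R^2}(U)\le s/(2R)$ for all $Y$ at once.

Let $T$ be admissible of size $s$, and let $Y$ be its set of centres. Its exits lie in $U$. At least $s/(2R)$ of its disjoint exits meet only segments that have at most $R^2$ vertices in $U$. Each of these exits shares a segment with at most $rR^2$ others. So we can select $s/R^4$ disjoint exits of which no two meet a common segment.

\emph{Step 3: sprinkling.} Condition on the set $\omega_{u_1}$, without its labels. Each piece lies outside $\omega_{u_2}$ independently with probability $1-u_2/u_1$. The selected exits of $T$ are therefore contained in $\cU^{u_2}$ independently, each with probability at least $(1-u_2/u_1)^r\ge R^{-C}$. Call such exits open. By Chernoff's bound, $T$ has at least $sR^{-C}$ disjoint open exits except with probability $\exp(-sR^{-C})$.

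Since $K=e^{\kappa R}$, this bound beats the count \eqref{e:entropy} of admissible sets when $R$ is large. We now fix such an $R$ and sum over $s$. With probability at least $1-Ce^{-c|T_0|}$, every admissible $T$ with $|T|\le n^{\alpha/4}$ has at least $c|T|$ disjoint open exits.

\emph{Step 4: growth.} Assume that this event holds. Given $T_i$, take $c|T_i|$ disjoint open exits from it. Discard those that meet $W$ or that end in a block meeting $W$. Each vertex of $W$ spoils at most $1+d^{2R+1}$ of them, so half of them remain if $c_1$ is small. Form $T_{i+1}$ by adding the blocks in which the remaining exits end.

Then $T_{i+1}$ is admissible and $|T_{i+1}|\ge(1+c/2)|T_i|$. Every vertex of $T_i\setminus T_0$ is joined to $T_0$ by a path in $\cU^{u_2}\setminus W$ of length at most $(4R+r)i$. After $C\ln N$ steps we have $|T_i\setminus T_0|\ge N/2$, and the pigeonhole principle completes the proof.
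\end{proof}

Choose $\beta\in(0,\alpha/8)$ so small that, with $\rho=2\beta C_1\ln n$, balls of radius $3\rho$ have at most $n^{\gamma/2}$ vertices. The $(\rho,n^\beta)$-blocks of $\hU^{u_2}$ will be called \emph{large blocks}.

\begin{corollary}\label{c:blocks}
{\rm(i)} With high probability, every vertex is within distance $\sqrt{\ln n}$ of a large block.

{\rm(ii)} For every $\eps>0$ there is $r_1$ such that, for large $n$, each vertex is within distance $r_1$ of a large block with probability at least $1-\eps$.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{p:growth} with $N=n^{2\beta}$, taking for $W$ the set of vertices of $B(x,3\rho)$ that lie on bridges of $\omega_{u_2}$.

For (i), take $T_0=B(x,\sqrt{\ln n})$. By (B1), $e^{c\sqrt{\ln n}}\le|T_0|\le n^{o(1)}$. This allows a union bound over $x$, and $|W|\le\ln^9n\le c_1|T_0|$ by Lemma~\ref{l:sparse}.

For (ii), take $T_0=B(x,r_1)$. By \eqref{e:links}, $W$ is empty with high probability.
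\end{proof}

\section{Sub-critical and super-critical regimes}\label{s:giant}

\subsection{The upper bound}
We claim that for all $u,\eps>0$,
\begin{equation}\label{e:upper}
 \PP\big[|\Cmax|+|\Csec|>(\theta(u)+\eps)n\big]\longrightarrow0 .
\end{equation}
This implies Theorem~\ref{t:sub}.

Let $u'<u$, and let $N_m$ be the number of vertices in components of $\cU^{u'}$ of size at least $m$. By (B0) and Lemma~\ref{l:local}, $\EE N_m/n$ tends to the probability $\theta_m(u')$ that the cluster of $o$ in $\cV^{u'}$ has size at least $m$. Adding a piece $w$ changes $N_m$ by at most $d^{m+1}|\Ran w|$. The Poincar\'e inequality therefore gives $\Var N_m\le C_mnL=o(n^2)$.

By Proposition~\ref{p:coupling}, $|\Cmax|+|\Csec|\le N_m+2m$ with high probability. The function $\theta_m$ is continuous, being the probability of a local event. Letting $u'\uparrow u$ and then $m\to\infty$ proves \eqref{e:upper}.

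\subsection{Sprinkling}
Now let $0<u<u_\star$, and choose levels
\[
 u<u_4<u_3<u_2<u_1<v<u_\star .
\]

\begin{proposition}\label{p:merge}
With high probability, all large blocks lie in one component of $\hU^{u_4}$.
\end{proposition}

\begin{proof}
By \eqref{e:long} and a union bound over the at most $n^j$ choices of centres, with high probability
\begin{equation}\label{e:longballs}
 \lng^{u_2}_{\ln^2n}(U)\le j\ln^2n\quad\text{for every union $U$ of $j\le n^{\alpha/4}$ balls of radius }3\rho .
\end{equation}
Condition on the set $\omega_{u_2}$, without its labels. Assume that it satisfies \eqref{e:longballs} and the conclusions of Lemma~\ref{l:sparse} and Corollary~\ref{c:blocks}(i).

Assign each vertex to a nearest large block. This divides $V$ into \emph{regions}, each with between $n^\beta$ and $n^{\gamma/2}$ vertices. Extend each edge between two regions, by geodesics, to a path joining their blocks. We call this path a \emph{connection}. Its length is at most $2\sqrt{\ln n}+1$, so each vertex lies on at most $n^{o(1)}$ connections.

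The \emph{key} of a connection consists of the pieces whose segments meet it, together with a smallest set of pieces that contains a piece of every link whose bridge meets it. By Lemma~\ref{l:sparse}, a key has $O(\ln n/\ln\ln n)$ elements. Say that a connection is \emph{open at level $t\le u_2$} if its key is disjoint from $\omega_t$. It then lies in $\hU^t$. For fixed $t<u_2$, a connection is open with probability at least $n^{-o(1)}$, and connections with disjoint keys are open independently. A piece belongs to a key only if the connection meets its segment or one of the at most $\ln^8n$ vertices on the bridges of its links.

\emph{Step 1: from $u_2$ to $u_3$.} Let $S$ be a union of $j\le n^{\alpha/4}$ regions. Then $jn^\beta\le|S|\le n^{\alpha/2}$, so $|\partial S|\ge\alpha jn^\beta$. The corresponding connections lie in a union $U$ of $j$ balls of radius $3\rho$.

Discard the connections that meet a segment with more than $\ln^2n$ vertices in $U$. By \eqref{e:longballs} there are at most $jn^{o(1)}$ of them. Each piece belongs to the keys of at most $n^{o(1)}$ of the remaining connections. So we can select $jn^{\beta-o(1)}$ connections with disjoint keys. The probability that none is open at level $u_3$ is at most $\exp(-jn^{\beta/2})$.

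There are at most $n^j$ choices of $S$. Hence, with high probability, the connections open at level $u_3$ join the regions into \emph{clumps}, each consisting of more than $n^{\alpha/4}$ regions.

\emph{Step 2: from $u_3$ to $u_4$.} Condition also on the set $\omega_{u_3}$. Each of its pieces lies outside $\omega_{u_4}$ independently with probability $1-u_4/u_3$. Suppose that there are at least two clumps, and contract each clump in $G$ to a point. By (B1), the minimum cut of the resulting multigraph has size $\lambda\ge\alpha n^{\alpha/4}=\alpha n^{2\gamma}$.

Each piece belongs to at most $n^{\gamma+o(1)}$ keys. So a cut with $m$ edges contains $mn^{-\gamma-o(1)}$ connections with disjoint keys. The probability that none of them is open at level $u_4$ is at most $\exp(-n^{\gamma/2}m/\lambda)$.

By Karger's bound \cite{KS}, a multigraph with at most $n$ vertices and minimum cut $\lambda$ has at most $n^{Ci}$ cuts of size at most $i\lambda$, for each integer $i\ge1$. The probability that some cut has no open connection is thus at most
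\[
 \sum_{i\ge1}n^{C(i+1)}\exp(-in^{\gamma/2})\longrightarrow0 .\qedhere
\]
\end{proof}

\subsection{Density and uniqueness of the giant component}

\begin{proof}[Proof of Theorem~\ref{t:super}]
We first show that
\begin{equation}\label{e:lower}
 \liminf_{n\to\infty}\EE|\Cmax|/n\ge\theta(u_1).
\end{equation}
Fix $\eps>0$, and take $r_1$ from Corollary~\ref{c:blocks}(ii). We choose large constants $h$, $a$ and $m\ge r_1$, in this order. Call a vertex $y$ \emph{nice} if the following hold for $\omega_{u_2}$:
\begin{itemize}
\item the ball $B(y,r_1)$ meets a large block, at most $h$ segments, and no bridge;
\item no segment has more than $C_2m$ vertices in $B(y,5m)$.
\end{itemize}
Here $C_2=(6\ln d)/c_0$, so by \eqref{e:mgf} the second condition fails with probability $O(d^{-m})$. Using also \eqref{e:links}, we see that each vertex is nice with probability at least $1-2\eps$ when $h$, $m$ and $n$ are large.

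Call the $(m,am)$-blocks of $\hU^{u_2}$ \emph{small blocks}. By Lemmas~\ref{l:superlinear} and~\ref{l:local} and by \eqref{e:links}, for large $m$ they cover at least $(\theta(u_1)-\eps)n$ vertices in expectation. The small blocks in which fewer than half of the vertices are nice cover at most $4\eps n$ vertices in expectation.

Consider any other small block. From each of its nice vertices, draw a path of length at most $r_1$ to a large block. There are at least $am/2$ such paths. All of them lie in $B(y,5m)$, where $y$ is any nice vertex of the block. Each path meets at most $h$ segments, and each segment meets at most $C_2md^{r_1+1}$ paths. So we can select $a/C(h,r_1)$ paths of which no two meet a common segment.

Given the set $\omega_{u_2}$, the selected paths lie in $\hU^{u_4}$ independently, each with probability at least $(1-u_4/u_2)^h$. If $a$ is large, the small block is therefore joined to a large block in $\hU^{u_4}$ with probability at least $1-\eps$. By Propositions~\ref{p:merge} and~\ref{p:coupling},
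\[
 \EE|\Cmax|\ge(\theta(u_1)-6\eps-o(1))n,
\]
which proves \eqref{e:lower}.

Suppose that $\theta$ is continuous at $u$, and let $u_1\downarrow u$. Then \eqref{e:upper} and \eqref{e:lower} together give $|\Cmax|/n\to\theta(u)$ in probability. A second use of \eqref{e:upper} gives $|\Csec|/n\to0$. For a general $u<u_\star$, apply this at a continuity point in $(u,u_\star)$ and use that the vacant set decreases with $u$.
\end{proof}

\section{Transitive graphs}\label{s:trans}

We now prove Theorem~\ref{t:trans}. Assumption (B0) holds by transitivity and local convergence. The estimate \eqref{e:heat} also holds, since its proof uses only the expansion of small sets. Write $D$ for the diameter and $\mathsf v(r)$ for the volume of a ball of radius $r$. Put $p_t=p_t(x,x)$, which equals $\max_{y,z}p_t(y,z)$.

\subsection{Volume growth and heat kernel}
Let $A_r$ be the operator that averages over balls of radius $r$. Choose $x$ uniformly in $V$, then $y$ uniformly in $B(x,r)$, and then a uniform geodesic from $x$ to $y$. By transitivity, each vertex along this geodesic is uniformly distributed. This gives the inequality of Coulhon and Saloff-Coste \cite{CSC}:
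\begin{equation}\label{e:csc}
 \|f-A_rf\|_j^j\le2r^j\sum_{\{x,y\}\in\mathcal E}|f(x)-f(y)|^j,\qquad j=1,2 .
\end{equation}
Taking $r=D$ shows that the spectral gap is at least $c/D^2$.

Since small sets expand, $\mathsf v(r_0)\ge n^\alpha$ for $r_0=\lceil C\ln n\rceil$. Let $n^\alpha\le|S|\le n/2$, and let $r$ be minimal with $\mathsf v(r)\ge2|S|$. Packing disjoint balls of radius $r_0$ along a geodesic shows that $r\le Cr_0|S|n^{-\alpha}$. Applying \eqref{e:csc} to $\mathbf 1_S$ gives $|\partial S|\ge|S|/(4r)\ge cn^\alpha/\ln n$. So (B1) holds for large $n$ with $\alpha/2$ in place of $\alpha$.

We use one result from the structure theory of Tessera and Tointon \cite{TT1,TT2}. There are absolute constants $\eps_0,C>0$ with the following property. If the growth function $b$ of a connected, locally finite, vertex-transitive graph satisfies $b(m)\le\eps_0m^2b(1)$ for some $m$, then $b(m')\le C(m'/m)b(m)$ for all $m'\ge m$.

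Apply this to the graph that joins the vertices of $G$ at distance at most $r_0$, with $m=\lfloor r/r_0\rfloor$ and $m'=\lceil D/r_0\rceil$, for $r_0\le r\le D$. Writing $\bar D=\max(D,n^{1/2-\alpha/8})$, we obtain
\begin{equation}\label{e:volume}
 \mathsf v(r)\ge c\,\psi(r)\quad\text{for all }r\ge r_0,\qquad\text{where }\psi(r)=\min\big(n^{\alpha/2}r^2,\ nr/\bar D,\ n\big).
\end{equation}

For $f=p_t(x,\cdot)$, the inequality \eqref{e:csc} gives $\|f\|_2^2\le Cr^2\cD(f)+2/\mathsf v(r)$. As $\|f\|_2^2=p_{2t}$ has derivative $-2\cD(f)$, it follows that
\[
 p_{t+Cr^2}\le2/\mathsf v(r)+p_t/8 .
\]
By \eqref{e:heat}, $p_t\le3n^{-\alpha}$ for $t\ge\ell/4$. Start from this bound and iterate over $r=2^ir_0$, using $\psi(2r)\le4\psi(r)$. This gives $p_t\le C/\psi(\sqrt t)$ for $t\ge\ell/4$. Hence
\begin{equation}\label{e:pt}
 p_t\le C\Big(\frac{n^{-\alpha/2}}t+\frac{\bar D}{n\sqrt t}\Big)\quad\text{for }\ell/4\le t\le\bar D^2,\qquad p_{\bar D^2}\le\frac Cn .
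\end{equation}

\subsection{The walk spreads evenly}

\begin{proof}[Proof of Theorem~\ref{t:trans}(i)]
It remains to verify (B2). We have $\bar D^2=o(n)$. Let $F(x)$ be the time spent at $x$ up to time $un$. We must show that $\|P_\ell F-u\|_\infty\to0$ in probability.

Fix $x$ and $s\in[\ell/2,\bar D^2]$, and put $\sigma_s=\sqrt{s\,p_{s/2}}$. We first prove that
\begin{equation}\label{e:moment}
 \big(\EE|P_sF(x)-P_{3s}F(x)|^j\big)^{1/j}\le Cj\sigma_s\qquad\text{for all }j\ge1 .
\end{equation}

Let $g$ be a function with $\|g\|_2^2=n$. By \eqref{e:heat}, \eqref{e:pt} and the bound on the spectral gap, $\int_0^\infty(p_t-1/n)\,dt\le C$. The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{e:sup}
 \|g\|_\infty\le1+C\sqrt{\cD(g)} .
\end{equation}
For an edge $\{y,z\}$ it gives
\[
 |P_tg(y)-P_tg(z)|^2\le\cD(g)\,\big\langle\delta_y-\delta_z,\,P_{2t}(-\Delta)^{-1}(\delta_y-\delta_z)\big\rangle .
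\]
The sum of these scalar products over all edges is $d(np_{2t}-1)$. By transitivity, each of them is at most $2dp_{2t}$.

With $\Gamma(h)(z)=\frac1d\sum_{y\sim z}(h(y)-h(z))^2$, we have
\[
 P_s(g^2)-(P_sg)^2=\int_0^sP_t\big[\Gamma(P_{s-t}g)\big]\,dt\le C\sigma_s^2\,\cD(g).
\]
For $t\le s/2$ we used the preceding bound on gradients. For $t\ge s/2$ we used $p_t\le p_{s/2}$ and $\|\Gamma(P_{s-t}g)\|_1\le2\cD(g)$. The same estimate holds with $3s$ in place of $s$ on the left.

Since $(e^{-s\lambda}-e^{-3s\lambda})^2/\lambda\le2se^{-2s\lambda}$ for $\lambda>0$, we also have $|P_sg(x)-P_{3s}g(x)|^2\le2sp_{2s}\cD(g)$. Together these bounds give
\[
 \Big|\sqrt{P_s(g^2)(x)}-\sqrt{P_{3s}(g^2)(x)}\Big|\le C\sigma_s\sqrt{\cD(g)} .
\]
Put $\phi=p_s(x,\cdot)-p_{3s}(x,\cdot)$. By \eqref{e:sup},
\[
 |\langle\phi,g^2\rangle|\le C\sigma_s\big(\sqrt{\cD(g)}+\cD(g)\big).
\]
For $\lambda=\pm c/\sigma_s$ with $c$ small, the Feynman--Kac formula now yields
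\[
 \ln\EE\exp\Big\{\lambda\int_0^{un}\phi(X_t)\,dt\Big\}\le u\sup_{\|g\|_2^2=n}\big[\lambda\langle\phi,g^2\rangle-\cD(g)\big]\le C .
\]
The integral equals $P_sF(x)-P_{3s}F(x)$, so \eqref{e:moment} follows.

By Jensen's inequality, $\|P_sh\|_\infty^j\le np_s\cdot\frac1n\sum_y|h(y)|^j$ for every function $h$. Take $h=P_sF-P_{3s}F$ and $j=1+\ln(np_{s/2})$. Then \eqref{e:moment} gives
\[
 \EE\|P_{2s}F-P_{4s}F\|_\infty\le C\sqrt{s\,p_{s/2}}\,\big(1+\ln(np_{s/2})\big).
\]
By \eqref{e:pt}, the sum of these bounds over $s=2^i\ell/2\le\bar D^2$, $i\ge0$, is at most
\[
 Cn^{-\alpha/4}\ln^2n+\frac{C\bar D}{\sqrt n}\sum_s\Big(\frac s{\bar D^2}\Big)^{1/4}\Big(1+\ln\frac{\bar D^2}s\Big)\le Cn^{-\alpha/4}\ln^2n+\frac{C\bar D}{\sqrt n},
\]
which tends to zero.

Finally, let $s$ be the first term of this dyadic sequence beyond $\bar D^2$. Then $np_s\le C$. Taking $j=2$ and using the usual bound on the variance of an additive functional, we get
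\[
 \EE\|P_{2s}F-u\|_\infty^2\le C\,\EE(P_sF(x)-u)^2\le C\int_{2s}^\infty(p_t-1/n)\,dt\le C\bar D^2/n .
\]
This also tends to zero, and (B2) is proved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:trans}(ii)]
Pass to a subsequence along which $D^2\ge cn$. Constants below may depend on this $c$, but not on $u$. By \eqref{e:volume}, $\mathsf v(D/8)\ge cn$. Choose $x,y$ at distance $D$, and set
\[
 B=B(x,D/4),\qquad f(z)=\min\big(1,(2-8\dist(x,z)/D)_+\big).
\]
Then $0\le f\le\mathbf 1_B$, $\|f\|_2^2\ge cn$ and $\cD(f)\le Cn/D^2\le C$.

Let $\Delta_B$ be the generator of the walk killed on leaving $B$. By Jensen's inequality for the spectral measure of $f$, the walk stays in $B$ up to time $un$ with probability at least
\[
 \frac1n\langle f,e^{un\Delta_B}f\rangle\ge\frac{\|f\|_2^2}n\exp\Big\{-\frac{un\,\cD(f)}{\|f\|_2^2}\Big\}\ge ce^{-Cu}.
\]
On this event the ball $B(y,D/8)$ is vacant. It is connected and has at least $cn$ vertices.
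\end{proof}

\end{document}
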